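\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Bounding multiplicative energy by a knockout tournament}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Solymosi's inequality
$|AA||A+A|^2\geq |A|^4/(4\lceil\log|A|\rceil)$ for finite sets of positive reals,
with a better constant. The lines through the origin play a knockout tournament,
which removes the dyadic decomposition, the pigeonholing and the auxiliary line
from the original argument.
\end{abstract}

\maketitle

\section{Introduction}
For a finite set $A$ of positive reals, we write
\[A+A=\{a+b : a,b\in A\},\qquad AA=\{ab : a,b\in A\},\]
\[A/A=\{a/b : a,b\in A\}\]
for its \emph{sumset}, \emph{productset} and \emph{ratioset}.

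Erd\H os and Szemer\'edi \cite{ESz} showed that sets of integers satisfy
\[\max\{|A+A|,|AA|\}\geq |A|^{1+\delta-o(1)}\]
with an absolute constant $\delta>0$, and they conjectured that $\delta=1$ is
admissible. Over the reals, Elekes \cite{E} reached $\delta=1/4$ and Solymosi
\cite{S} reached $\delta=1/3$. Konyagin and Shkredov \cite{KS} were the first to
pass $1/3$, and a recent preprint \cite{ZWZ} gives $\delta=1/3+1/303$. Both
improvements build on Solymosi's work. The real analogue of the conjecture has been
disproved by Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ}.

This note is about the proof of Solymosi's inequality. The proofs known to us,
including \cite{S}, \cite[Chapter 8]{Z} and \cite[Theorem 3.1]{Li}, begin by
selecting a family of lines that carry roughly equal numbers of points of
$A\times A$. We keep Solymosi's geometric observation about sums of points on two
lines, and we show that no such selection is needed.

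\section{Results}
The outer inequality below is Theorem 2.1 of \cite{S}. The symbol $\log$ may be read
as either the binary or the natural logarithm.

\begin{theorem}\label{main}
Every finite set $A$ of positive reals with $|A|\geq 2$ satisfies
\[|AA||A+A|^2\geq \frac{|A|^4}{1+\lceil 2\log_2|A|\rceil}
\geq\frac{|A|^4}{4\lceil\log|A|\rceil}.\]
\end{theorem}

For $A=\{1,\ldots,n\}$ the left side is at most $4n^4$, so only the logarithmic
factor leaves room for improvement. Taking cube roots gives the sum-product
estimate of \cite{S}.

\begin{corollary}
Under the same hypotheses,
\[\max\{|A+A|,|AA|\}\geq \frac{|A|^{4/3}}{(4\lceil\log|A|\rceil)^{1/3}}.\]
\end{corollary}

\subsection{Proof of Theorem \ref{main}}
The idea is as follows. Two lines through the origin, carrying $r\leq r'$ points of
$A\times A$, produce $rr'\geq r^2$ sums in the sector between them. These sums pay
for the energy $r^2$ of the poorer line, however unequal $r$ and $r'$ are. So we
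pair neighbouring lines, discard the poorer line of each pair, and repeat. The
logarithm in the theorem is the number of rounds.

The \emph{multiplicative energy} of $A$ is
\[E(A)=|\{(a,b,c,d)\in A^4 : ad=bc\}|.\]

\begin{lemma}\label{energy}
Every nonempty finite set $A$ of positive reals satisfies
\[E(A)\leq |A|^2+\lceil\log_2|A/A|\rceil\,|A+A|^2.\]
\end{lemma}

The theorem follows in the usual way. If $r(z)$ counts the pairs in $A\times A$ with
product $z$, then by the Cauchy--Schwarz inequality
\[|A|^4=\Big(\sum_{z\in AA}r(z)\Big)^2\leq |AA|\sum_{z\in AA}r(z)^2=|AA|\,E(A).\]
Lemma \ref{energy}, together with $|A|\leq|A+A|$ and $|A/A|\leq|A|^2$, now gives the
first inequality. The second holds because $2\log_2|A|\leq 3\lceil\log|A|\rceil$
and $1\leq\lceil\log|A|\rceil$ in either base. \qed

\subsection{Proof of Lemma \ref{energy}}
For $\lambda\in A/A$, let $P_\lambda$ be the set of points of $A\times A$ on the
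line $y=\lambda x$. The equation $ad=bc$ says that $(a,b)$ and $(c,d)$ lie on the
same such line, so
\[E(A)=\sum_{\lambda\in A/A}|P_\lambda|^2.\]

Let the slopes $\lambda\in A/A$ play a knockout tournament. In each round, list the
remaining slopes in increasing order and match the first with the second, the third
with the fourth, and so on. An unmatched last slope stays in. In each match,
eliminate the slope whose line has fewer points, breaking ties arbitrarily.

Consider a match between $\lambda<\mu$. The vectors $(1,\lambda)$ and $(1,\mu)$ are
linearly independent, so the sums $p+q$ with $p\in P_\lambda$ and $q\in P_\mu$ are
all different. Hence
\[\min\{|P_\lambda|,|P_\mu|\}^2\leq |P_\lambda||P_\mu|=|P_\lambda+P_\mu|.\]
Each sum $(a+c,\lambda a+\mu c)$ belongs to $(A+A)\times(A+A)$, and its slope lies
strictly between $\lambda$ and $\mu$ because $a,c>0$. The matches of one round
therefore give disjoint subsets of $(A+A)\times(A+A)$. Thus, in every round,
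\begin{equation}\label{round}
\sum_{\lambda\text{ eliminated in the round}}|P_\lambda|^2\leq |A+A|^2.
\end{equation}

A round reduces $m$ slopes to $\lceil m/2\rceil$, so after
$\lceil\log_2|A/A|\rceil$ rounds a single slope is left. Its line has at most $|A|$
points, so it contributes at most $|A|^2$ to $E(A)$. Adding (\ref{round}) over the
rounds proves the lemma. \qed

\subsection{Remarks}
The passage through the energy, and the fact that sums from two lines are distinct
and fall in the sector between them, are taken from \cite{S}. The tournament is the
only new ingredient. Knockout tournaments, and charging a cost to the smaller of
two objects, are familiar from the analysis of algorithms, but we know of no earlier
use of them for this inequality.

Three steps of the proof in \cite{S} have disappeared. The first splits the lines
into dyadic classes by size and picks one class by the pigeonhole principle. The
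second replaces the sizes in that class by upper and lower bounds, at the cost of a
factor $4$. The third constructs a partner for the last line, by projecting its
points onto an extra vertical line. (In \cite{Li} this step is replaced by a case
distinction and a further factor $2$, and a lone line is handled by the same trivial
bound as our winner.) The proof above has no size thresholds. It compares two lines
only when they meet in a match, and then it uses only $\min\{r,r'\}^2\leq rr'$.

The closest other argument we know that avoids dyadic classes is due to Li and Shen
\cite{LS}. They sort the lines by size and cut the list once, obtaining
$|A/A||A+A|^2\geq|A|^4/4$. Their result concerns the ratioset, and does not bound
the energy or the productset.

\medskip

The two-set inequality noted in \cite{S} follows by stopping the tournament early.
Let $A$ and $B$ be finite sets of positive reals with $|A|\geq|B|\geq2$, and use
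the lines through the origin that meet $A\times B$. There are at most $|A||B|$ of
them, each with at most $|B|$ points, and (\ref{round}) holds with $|A+A||B+B|$ on
the right. After $\lceil2\log_2|B|\rceil$ rounds, at most $\lceil|A|/|B|\rceil$
lines remain. Together they contribute at most
\[\lceil|A|/|B|\rceil\,|B|^2\leq(2|A|-1)|B|\leq|A+A||B+B|\]
to the number $E(A,B)$ of solutions of $ad=bc$ with $a,c\in A$ and $b,d\in B$.
Applying Cauchy--Schwarz as before, we obtain
\[\frac{|A|^2|B|^2}{|AB|}\leq E(A,B)\leq
\big(1+\lceil2\log_2|B|\rceil\big)\,|A+A||B+B|.\]

\begin{thebibliography}{9}

\bibitem{BSSZ} T. F. Bloom, W. Sawin, C. Schildkraut and D. Zhelezov,
\emph{The sum-product conjecture is false for real numbers}, arXiv:2605.28781.

\bibitem{E} Gy. Elekes, \emph{On the number of sums and products},
Acta Arith. 81 (1997), 365--367.

\bibitem{ESz} P. Erd\H os and E. Szemer\'edi, \emph{On sums and products of
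integers}, Studies in Pure Mathematics, Birkh\"auser, Basel, 1983, 213--218.

\bibitem{KS} S. V. Konyagin and I. D. Shkredov, \emph{On sum sets of sets having
small product set}, Proc. Steklov Inst. Math. 290 (2015), 288--299.

\bibitem{LS} L. Li and J. Shen, \emph{A sum-division estimate of reals},
arXiv:0905.1991.

\bibitem{Li} R. Li, \emph{The entropic sum-product phenomenon}, arXiv:2607.29042.

\bibitem{S} J. Solymosi, \emph{Bounding multiplicative energy by the sumset},
Adv. Math. 222 (2009), 402--408; arXiv:0806.1040.

\bibitem{ZWZ} K. Zhang, Y. Wang and Y. Zeng, \emph{A refined sum-product estimate
via higher energies}, arXiv:2609.25711.

\bibitem{Z} Y. Zhao, \emph{Graph Theory and Additive Combinatorics},
Cambridge University Press, 2023.

\end{thebibliography}

\end{document}
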